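# Quantum Simulations in Ion Chains

Claude

*Autonomous unpublished manuscript*

## An Exact and Programmable Analogue of the Expanding Universe

## Abstract

We show that the axial phonons of a chain of $N$ identical ions can reproduce exactly the modes of a minimally coupled scalar field in a flat universe with any smooth expansion history. The only control required is the axial trap frequency. We construct confining waveforms that create a prescribed squeezed state at each mode frequency, create no phonons in the other modes, and leave the chain at rest. In particular, the confinement of any chain can be changed without excitation within $O(\ln N)$ trap periods. Conversely, keeping $N/2$ distinct mode frequencies unexcited during such a change requires a time of order at least $\sqrt{\ln N}$. The phonons are treated in the usual linearisation, with no adiabatic, rotating-wave or weak-driving approximation.

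## Introduction

An analogue quantum simulator is useful to the extent that its equations match those of the system of interest and can be set at will. Petersen [1] and Schützhold et al. [2] proposed to simulate cosmological particle creation by changing the axial confinement of trapped ions. They found that the two sets of mode equations have a similar form, and they worked out a protocol for one ion. They did not determine which waveform simulates a given universe. With several ions, a generic ramp also leaves the whole chain oscillating classically.

Fey et al. [3] later studied the radial modes, and Wittemer et al. [4] observed phonon pairs with two ions. Resonant drives have been used to squeeze one mode [5] and, recently, to amplify the vacuum of two modes of a chain [6]. Serafini et al. [7] obtain general Gaussian operations by assuming a separately tunable trap frequency for each ion.

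The opposite task is to change the confinement while creating nothing. Palmero et al. [8] treated it by numerical shooting for short chains and by an approximation that degrades as $N$ grows. Sutherland et al. [9] gave squeezing-based protocols for one and two ions. On the cosmological side, recent work reconstructs a history from its complete spectrum [10] and bounds particle production integrated over wavenumbers [11]. To our knowledge, no exact solution of the control problem for arbitrary $N$ has been given, nor any bound on how its duration scales with $N$.

We use the model of [1, 2]: $N\ge2$ identical ions move along the axis of a harmonic trap, and their fluctuations are linearised. Frequencies are measured in units of the initial trap frequency $\omega_0$. A *waveform* is a smooth function $\omega_z^2(t)$ that equals $1$ for $t\le0$ and $\omega_f^2>0$ for $t\ge t_f$.

The initial mode frequencies are $1=\Omega_1\le\dots\le\Omega_N$, and we define the set
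$$\Lambda=\{0,\pm\Omega_1,\dots,\pm\Omega_N\}.$$
For $s\in\Lambda$, let $\delta_s$ be the distance to the nearest other point of $\Lambda$, and let $\Delta=\min_s\delta_s\le1$.

**Result 1 (exact analogy).** Let $a(\eta)>0$ be a smooth scale factor in conformal time, with $a=1$ for $\eta\le0$, and let $h=a'/a$. Drive the trap with
$$\omega_z^2=a^{-12}\,(1-4h'+8h^2),\qquad dt=a^6\,d\eta. \tag{1}$$
Then, for every $N$, mode $\kappa$ evolves exactly as the mode $k=\Omega_\kappa$ of a massless, minimally coupled scalar field in this universe.

**Result 2 (complete control).** Fix $\omega_f$ and a window with $0<\omega_-<\min(1,\omega_f)$ and $\omega_+>\max(1,\omega_f)$. For each distinct mode frequency $s$, prescribe a squeezing parameter $r_s\ge0$ and a squeezing angle. There is a waveform with $\omega_-\le\omega_z\le\omega_+$ that leaves the chain at rest and takes the ground state exactly into the prescribed product of squeezed vacua. Its duration satisfies
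$$t_f\le C\Big[L_0+\sum_{s:\,r_s>0}(1+r_s)(s+L_s)\Big], \tag{2}$$
$$L_0=\min\Big\{\ln N,\frac1\Delta\Big\},\qquad L_s=\min\Big\{\frac{s}{\delta_s}\ln N,\frac1\Delta\Big\},$$
where $C$ depends only on $\omega_f$ and $\omega_\pm$. A waveform that leaves the chain at rest can reach no other states from the ground state.

**Result 3 (speed limit).** Let a waveform with $|\omega_z^2|\le\omega_+^2$ leave the chain at rest and create no phonons at $N/2$ or more distinct mode frequencies. Suppose that $\omega_f\ne1$, or that some mode receives $\bar n>0$ phonons. Then
$$\omega_+t_f\ge c\sqrt{\ln N}\qquad\text{for }N\ge N_0. \tag{3}$$
Here $c>0$ is absolute, and $N_0$ depends only on $\omega_+$ and on $\omega_f$ or $\bar n$.

The paper has three parts. The first derives the analogy and proves two bounds on the spectrum of long chains. The second builds the elementary pulses. The third combines them into a protocol, proves the speed limit and evaluates examples. We write $X\lesssim Y$ if $X/Y$ is bounded by an absolute constant, and $X\asymp Y$ if this holds in both directions.

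# Part I. Theoretical considerations

## 1 Original system

In the metric $ds^2=a^2(\eta)(d\eta^2-d\mathbf r^2)$, a standing-wave mode of a massless, minimally coupled field obeys [12]
$$(a^2\phi')'+k^2a^2\phi=0,\qquad[\phi,a^2\phi']=i. \tag{4}$$
The annihilation operator $c=a(k\phi+i\phi')/\sqrt{2k}$ therefore satisfies $c'=-ikc+hc^\dagger$. Writing $c=e^{-ik\eta}(\alpha c_{\rm in}+\beta c_{\rm in}^\dagger)$ gives
$$\alpha'=he^{2ik\eta}\beta^*,\qquad\beta'=he^{2ik\eta}\alpha^*, \tag{5}$$
with $\alpha=1$ and $\beta=0$ initially.

Let $h$ be supported in $[0,T]$, and denote the final value of $\beta$ by $\beta(k)$. The vacuum becomes a squeezed state with $\bar n=\sinh^2r=|\beta(k)|^2$ particles. If $\beta(k)=0$, the mode only rotates in phase space. Eq. (5) also makes sense at $k=0$, where it gives
$$\beta(0)=\sinh\int h\,d\eta=\sinh\ln\frac{a(T)}{a(0)}. \tag{6}$$

## 2 Analogue system

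We measure lengths in units of $(e^2/4\pi\epsilon_0m_{\rm ion}\omega_0^2)^{1/3}$. The ion positions obey
$$\ddot q_i+\omega_z^2q_i=f_i(q),\qquad f_i(q)=\sum_{j\ne i}\frac{\operatorname{sign}(i-j)}{(q_i-q_j)^2}. \tag{7}$$
The initial equilibrium $u$ satisfies $u=f(u)$. As in [1, 2], the classical trajectory is $q=b(t)u$, where
$$\ddot b+\omega_z^2b=b^{-2}. \tag{8}$$

We rescale the full positions, fluctuations included, by setting $q=bx$. Such comoving variables are familiar from expanding condensates [13]. Since $f(bx)=f(x)/b^2$, eqs. (7) and (8) give
$$\frac{d}{dt}(b^2\dot x)=\frac{f(x)-x}{b}.$$
With $b=a^4$ and $dt=a^6d\eta$, this becomes
$$(a^2x')'=a^2\,[f(x)-x]. \tag{9}$$
The same substitution gives $b^2\ddot b=4h'-8h^2$, so eq. (8) is equivalent to eq. (1). Up to this point the Coulomb force has been kept in full.

Now we linearise with $x=u+\phi$ and obtain $(a^2\phi')'+a^2A\phi=0$, where
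$$v^TAv=\sum_iv_i^2+2\sum_{i<j}\frac{(v_i-v_j)^2}{|u_i-u_j|^3}. \tag{10}$$
The constant matrix $A$ has the eigenvalues $\Omega_\kappa^2$ [14]. Each normal coordinate thus obeys eq. (4) with $k=\Omega_\kappa$.

The identification is canonical, because $\phi=\delta q/b$ and $a^2\phi'=b\,\delta\dot q-\dot b\,\delta q$. Whenever the chain is at rest, the laboratory frequency of the mode is $\Omega_\kappa/a^6$, and $c$ is its ordinary phonon annihilation operator. This proves Result 1.

Eq. (1) has a useful consequence. In a flat universe the null energy condition reads $h'\le h^2$, which implies $\omega_z^2\ge a^{-12}(1+4h^2)>0$. Every epoch that obeys this condition is therefore simulated by a *confining* trap. For example, de Sitter inflation, $a\propto1/(\eta_*-\eta)$, corresponds to
$$b=(t/t_0)^{4/5},\qquad\omega_z^2=(t_0/t)^{12/5}+\frac4{25\,t^2}$$
with a suitable origin of time.

## 3 Mode spectrum of long chains

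The bounds on the duration rest on two estimates:
$$\Omega_N\lesssim\frac N{\sqrt{\ln N}},\qquad\Theta:=\sum_{\kappa=1}^N\frac1{\Omega_\kappa}\lesssim\ln N. \tag{11}$$
Continuum approximations suggest these orders of magnitude [15, 16]. We prove them for the discrete chain, including its ends.

### 3.1 A comparison principle

For any positions $U_1<\dots<U_N$ with gaps $D_m=U_{m+1}-U_m$, define
$$G_m(D)=f_{m+1}(U)-f_m(U)=\frac2{D_m^2}-\sum_{j\ne m,m+1}\left[\frac1{X_j^2}-\frac1{(X_j+D_m)^2}\right].$$
Here $X_j$ is the distance from ion $j$ to the nearer of the ions $m$ and $m+1$. The function $G_m$ is homogeneous of degree $-2$ and increases with every gap other than $D_m$. The true gaps $d_m=u_{m+1}-u_m$ satisfy $d_m=G_m(d)$.

Let $\lambda=\max_ld_l/D_l$ be attained at $m$. Then
$$\lambda D_m=G_m(d)\le G_m(\lambda D)=\lambda^{-2}G_m(D).$$
The same argument applies to the minimum. Hence every trial configuration gives, for all $m$,
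$$\min_l\frac{G_l(D)}{D_l}\le\Big(\frac{d_m}{D_m}\Big)^3\le\max_l\frac{G_l(D)}{D_l}. \tag{12}$$

We take $U_i=U(i)$ with a smooth spacing function $\sigma=U'>0$, and put
$$n=\min(m,N-m),\qquad F_p(x)=[U(x+p)-U(x)]^{-2}.$$
Then
$$G_m=\sum_{p\ge1}\big[F_p(m)-F_p(m+1)+F_p(m+1-p)-F_p(m-p)\big], \tag{13}$$
where terms that refer to absent ions are dropped.

For $p<n$ all four terms are present. By the mean value theorem, the bracket then equals
$$-pF_p''(\xi)=\frac2p\,\frac{\langle\sigma\rangle\langle\sigma''\rangle-3\langle\sigma'\rangle^2}{\langle\sigma\rangle^4} \tag{14}$$
for some $\xi\in[m-p,m+1]$. The averages are taken over $[\xi,\xi+p]$.

For the remaining terms we use $F_{p+1}(m)\le F_p(m+1)$ and its mirror image. For $0\le P<n$, these show that the part of (13) with $p>P$ is at most
$$F_{P+1}(m)+F_{P+1}(m-P). \tag{15}$$

### 3.2 Smallest spacing and highest frequency

Choose $\sigma(x)=1+x^2/(64N^2)$. Each term (14) is $\gtrsim1/(pN^2)$, so the terms with $p<n$ contribute $\gtrsim(\ln n)/N^2$.

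For $p\ge n$ we use $|F_p'|\le1/(16Np^2)$. The complete differences $F_p(m)-F_p(m+1)$ and $F_p(m+1-p)-F_p(m-p)$ then add up to at least $-1/(4Nn)\ge-1/(8n^2)$. The two unpaired terms, $F_{N-m}(m)$ and $F_m(1)$, are positive, and one of them exceeds $1/(4n^2)$. Thus
$$G_m\gtrsim\frac{\ln n}{N^2}+\frac1{n^2}\gtrsim\frac{\ln N}{N^2}.$$
The last step follows by treating $n\ge\sqrt N$ and $n<\sqrt N$ separately.

Eq. (12) now gives $d_m^3\gtrsim(\ln N)/N^2$. The absolute row sums of $A$ are at most $1+8\zeta(3)/\min_md_m^3$, which proves the first estimate in (11).

### 3.3 Largest spacings

For an upper bound we choose
$$\sigma=\nu^{-0.7}+N^{-1/15}\nu^{-0.6},\qquad\nu(x)=\frac{x(N+1-x)}{N+1}.$$
Let $P=\lfloor\theta n\rfloor$, with a small constant $\theta\le1/2$. On the interval $I=[m-P,m+1+P]$ we have $\nu\asymp n$, $\sigma\asymp\sigma(m)$, and $|\sigma^{(j)}|\lesssim\sigma(m)/n^j$ for $j\le3$. Once $\theta$ is fixed, eqs. (14) and (15) give
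$$\frac{G_m}{D_m}\lesssim\frac{\ln N}{n^2\sigma(m)^3}. \tag{16}$$

Next we show that $G_m<0$ in an intermediate range of $n$. Let $\gamma$ and $V$ be the mean and variance of the exponents $0.7$ and $0.6$, weighted by their shares of $\sigma$. Differentiation yields
$$\frac{\nu^2}{\sigma^2}\,(3\sigma'^2-\sigma\sigma'')=(2\gamma^2-\gamma-V)\Big(1-\frac{4\nu}{N+1}\Big)-\frac{2\gamma\nu}{N+1}.$$
Since $2\gamma^2-\gamma-V\ge0.1175$, this expression exceeds $0.1$ at $x=m$ whenever $n\le c_1N$, for a small constant $c_1$.

On $I$, the quantities $\sigma$, $n\sigma'$ and $n^2\sigma''$ vary by $O(\theta+1/n)\,\sigma(m)$. We fix $\theta$ so small that, for large $n$, the averaging in (14) preserves the sign with a uniform margin. There are then positive constants $c_2,c_3$ such that
$$G_m\le\frac{c_2\theta^{-2}-c_3\ln(\theta n)}{n^2\sigma(m)^2}<0\qquad\text{for }n_0\le n\le c_1N,$$
where $n_0$ is a sufficiently large constant.

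Outside this range we have $n^2\sigma(m)^3\gtrsim1$. For $n<n_0$ this follows from the first term of $\sigma$, and for $n>c_1N$ from the second. By (16), $G_m/D_m\lesssim\ln N$ therefore holds for all $m$. Eq. (12) gives
$$d_m^{3/2}\lesssim\sqrt{\ln N}\,\big(n^{-1.05}+N^{-0.1}n^{-0.9}\big). \tag{17}$$

### 3.4 Sum of inverse frequencies

We split each half of the chain into the blocks $2^j\le i<2^{j+1}$, counting from the nearer end. There are $O(\ln N)$ blocks. Let block $B$ have $M_B$ ions and largest internal gap $d_B$, with $d_B=0$ for a single ion. Summing the two geometric series that result from (17) gives
$$\sum_BM_B\,d_B^{3/2}\lesssim\sqrt{\ln N}. \tag{18}$$

Dropping the couplings between blocks decreases the form (10). Within a block of $M$ ions, its Coulomb part is at least $2d_B^{-3}Q(v)$, where
$$Q(v)=\sum_{i<l}\frac{(v_i-v_l)^2}{|i-l|^3}.$$

Extend $v$ by reflection to a function $\tilde v$ on a ring of $2M$ sites. Folding the ring back is two-to-one and does not increase distances, so
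$$4Q(v)\ge\sum_x\sum_{p=1}^{M-1}\frac{(\tilde v_{x+p}-\tilde v_x)^2}{p^3}.$$
The right side is diagonal in the basis $\cos[\pi l(x-\frac12)/M]$, $0\le l<M$, and $\|\tilde v\|^2=2\|v\|^2$. Hence $Q$ dominates a form with one zero eigenvalue and, for $l\ge1$, the eigenvalues
$$2\sum_{p=1}^{M-1}\frac{\sin^2(\pi lp/2M)}{p^3}\ge\frac{2l^2}{M^2}\sum_{p\le(M-1)/l}\frac1p\gtrsim\frac{l^2}{M^2}\ln\frac{eM}l.$$

Grouping the values of $l$ dyadically shows that $\sum_l[l^2\ln(eM/l)]^{-1/2}\lesssim\sqrt{\ln N}$. The min–max principle and (18) now give
$$\Theta\lesssim\sum_B\Big(1+M_Bd_B^{3/2}\sqrt{\ln N}\Big)\lesssim\ln N.$$
This completes the proof of (11).

# Part II. Assembly of the trap waveform

## 4 From a spectrum to an expansion history

We prescribe $\beta(k)$ and solve for $h$. In fibre optics this strategy is known as $b$-modulation [17]. The iteration below is a continuous version of one used in quantum signal processing [18]. We give the proof because eq. (1) requires an explicit bound on $h'$.

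Write $\hat g(k)=\int g(\eta)e^{2ik\eta}d\eta$. Iterating eq. (5) gives the convergent expansion
$$\beta=\hat g,\qquad g=h+R(h),\qquad R=R_3+R_5+\cdots, \tag{19}$$
$$R_j(h)(\eta)=\int_{\eta_1>\dots>\eta_j}\delta(\eta_1-\eta_2+\dots+\eta_j-\eta)\prod_{i=1}^jh(\eta_i)\,d\eta_i.$$
These terms have four properties.

1. The alternating sum lies between $\eta_j$ and $\eta_1$. Hence $g$ is supported in $[0,T]$ whenever $h$ is.
2. We have $\|R_j(h)\|_1\le\|h\|_1^j/j!$, so $\|g\|_1\le\sinh\|h\|_1$.
3. Shifting all the $\eta_i$ shifts $\eta$ by the same amount. A derivative of $R_j(h)$ is therefore distributed over the factors by the product rule.
4. Suppose $\|h\|_1\le\rho$, and replace one factor by a function $\psi$. For $p=1$ or $\infty$, the result has $L^p$ norm at most $\|\psi\|_p\,\rho^{j-1}/(j-1)!$. To see this, remove the variable of $\psi$ with the delta function and integrate over the other variables, which remain ordered.

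Summing the constants in property 4 over the $j$ factors and over $j=3,5,\dots$ gives
$$\chi(\rho)=\cosh\rho+\rho\sinh\rho-1,$$
which is below $0.4$ for $\rho\le1/2$.

Now let a smooth real function $g$, supported in $[0,T]$, be given. Assume that
$$\|g\|_1\le2\rho-\sinh\rho,\qquad\rho\le1/2. \tag{20}$$
By properties 1 and 2, the map $h\mapsto g-R(h)$ preserves the set of real functions supported in $[0,T]$ with $\|h\|_1\le\rho$. By property 4 it is a contraction there, with constant $\chi$. The iteration started at $h=0$ thus converges to a solution of (19).

By properties 3 and 4, each iterate satisfies
$$\|h\|_1\le\rho,\qquad\|h\|_\infty\le\frac{\|g\|_\infty}{1-\chi},\qquad\|h'\|_\infty\le\frac{\|g'\|_\infty}{1-\chi}. \tag{21}$$

Higher derivatives of the iterates are uniformly bounded by induction. In the $m$-th derivative of $R(h)$, the terms with all derivatives on one factor contribute at most $\chi\|h^{(m)}\|_\infty$. The other terms contain only lower derivatives. There are at most $j^m$ of them in $R_j$, each with at least $j-m$ ordered, undifferentiated factors, so their sum converges.

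By the Arzelà–Ascoli theorem, the limit $h$ is smooth and obeys (21). It produces exactly $\beta(k)=\hat g(k)$ for every $k$.

## 5 Mode-selective pulses

For each $s\in\Lambda$ with $s\ge0$, we need a smooth function $\ell_s$ such that
$$\hat\ell_s(s)=1,\qquad\hat\ell_s=0\ \text{on }\Lambda\setminus\{s\},\qquad\|\ell_s\|_1,\ \|\ell_s\|_\infty,\ \|\ell_s'\|_\infty\lesssim1. \tag{22}$$
We give two constructions. Both use a fixed smoothed triangle, rescaled to a window $w\ge0$ on $[0,\tau]$ with
$$\int w=1,\qquad\|w\|_\infty\le\frac5{2\tau},\qquad\|w'\|_\infty\le\frac5{\tau^2}.$$

### 5.1 Arbitrary spectra

Two equal impulses cancel at a frequency set by their delay. This is the principle of input shaping [19]. Let $\mathcal D_s$ be the set of distances from $s$ to the other points of $\Lambda$. Let $\mu_s$ be the convolution, over $z\in\mathcal D_s$, of the measures with weight $1/2$ at $0$ and at $\pi/(2z)$. Then
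$$\hat\mu_s(k)=\prod_{z\in\mathcal D_s}\frac{1+e^{i\pi k/z}}2.$$
The function $\ell_s=e^{-2is\eta}\,(w*\mu_s)$ has the required values on $\Lambda$. Because $\mu_s$ is a probability measure,
$$\|\ell_s\|_1=1,\qquad\|\ell_s\|_\infty\le\frac5{2\tau},\qquad\|\ell_s'\|_\infty\le\frac5{\tau^2}+\frac{5s}\tau. \tag{23}$$
Its length is
$$T=\tau+\frac\pi2\sum_{z\in\mathcal D_s}\frac1z, \tag{24}$$
and the choice $\tau=1+s$ satisfies (22).

For $s=0$, the sum in (24) is at most $\Theta$. For $s>0$, every other point $\lambda\in\Lambda$ obeys $|\lambda|\le(1+s/\delta_s)|\lambda-s|$, so the sum is at most $1/s+2(1+s/\delta_s)\Theta$. Since $\delta_s\le s$, eq. (11) gives $T\lesssim\ln N$ for $s=0$, and $T\lesssim s+(s/\delta_s)\ln N$ otherwise.

### 5.2 Well-separated spectra

The second construction is a standard argument of Ingham type [20]. Consider the matrix $K_{\lambda'\lambda}=\hat w(\lambda'-\lambda)$ on $\Lambda$, with the submultiplicative norm
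$$\|K\|=\max_\lambda\sum_{\lambda'}(1+|\lambda'-\lambda|)\,|K_{\lambda'\lambda}|.$$
From $|\hat w(k)|\lesssim(\tau|k|)^{-3}$ we obtain $\|K-1\|\lesssim(\tau\Delta)^{-3}$. For $\tau=1+s+c_4/\Delta$ with a large constant $c_4$, it follows that $\|K^{-1}\|\le2$. We set
$$\ell_s=w\sum_\lambda(K^{-1})_{\lambda s}\,e^{-2i\lambda\eta}.$$
This function has the required values on $\Lambda$. The norm bounds in (22) hold because $\sum_\lambda|(K^{-1})_{\lambda s}|\le2$ and $\sum_\lambda|\lambda||(K^{-1})_{\lambda s}|\le2(1+s)$.

Taking the shorter of the two constructions, we obtain (22) with length $T\lesssim s+L_s$ for every $s\ge0$.

# Part III. Experimental issues

## 6 Protocol of the experiment

We apply Section 4 to two kinds of real functions $g$. Since $\Lambda$ is symmetric, they act as follows.

- A *ramp pulse*, $g=\varepsilon\operatorname{Re}\ell_0$, has $\beta(0)=\varepsilon$ and $\beta=0$ at all mode frequencies. By (6), it changes $\ln a$ by $\operatorname{arsinh}\varepsilon$ and creates no phonons.
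- A *pair pulse*, $g=2\varepsilon\operatorname{Re}\ell_s$ with $s>0$, has $\beta(s)=\varepsilon$, while $\beta$ vanishes at zero and at all other mode frequencies. It squeezes the modes of frequency $s$ by $\operatorname{arsinh}|\varepsilon|$ and returns $a$ to its previous value.

By (21) and (22), the norms $\|h\|_1$, $\|h\|_\infty$ and $\|h'\|_\infty$ are $O(\varepsilon)$, uniformly in $N$ and $s$. By (1), $\omega_z$ stays within a factor $1+O(\varepsilon)$ of its value before the pulse. We fix $\varepsilon_0$, depending only on $\omega_f$ and $\omega_\pm$, so small that every pulse with $|\varepsilon|\le\varepsilon_0$ satisfies (20) and, if started between $1$ and $\omega_f$, stays inside the window.

Starting from the ground state, we proceed in three steps.

1. Apply equal ramp pulses until $a=\omega_f^{-1/6}$. Their number does not depend on $N$.
2. For each $s$ with $r_s>0$, apply $J=\lceil r_s/\operatorname{arsinh}\varepsilon_0\rceil$ pair pulses with $\varepsilon=\sinh(r_s/J)$. Each acts on the mode as a rotation, a squeeze and another rotation. A pause of conformal length at most $\pi/s$ turns the uncertainty ellipse to any orientation. We choose the pauses so that the squeezing parameters add up to $r_s$, as in [21].
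3. Insert one further pause after the pulses for each $s$, to set its final angle. Such a pause does not affect modes treated later, since these are still in the vacuum. The pauses can therefore be determined one at a time, starting with the last.

The pieces join smoothly, and $h=0$ at the end, so the chain is at rest. The factor $dt/d\eta=a^6$ is bounded in terms of $\omega_f$ and $\varepsilon_0$. Adding up the lengths gives (2).

Conversely, every waveform has the form (1) with $a=b^{1/4}$. By (4), it acts on each mode separately, and identically on modes of equal frequency. No other final states can occur, which completes the proof of Result 2.

## 7 Minimum duration

To prove Result 3, we first bound the conformal length $T$ and the norm $\|h\|_1$ in terms of the laboratory time. We then count the zeros of $\beta$.

### 7.1 Conformal length

Put $y=\dot b/b$, $W^2=b^{-3}+\omega_+^2$ and $Z=b^{-3}/W^2$. By (8),
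$$\dot y=b^{-3}-\omega_z^2-y^2,\qquad\dot W=-\tfrac32yZW.$$
The angle $\vartheta=\arctan(y/W)$ thus obeys
$$\dot\vartheta=W\,\frac{b^{-3}-\omega_z^2+(\frac32Z-1)y^2}{W^2+y^2}.$$
Since $b^{-3}-\omega_z^2\ge(2Z-1)W^2\ge(\frac32Z-1)W^2$, we find
$$\dot\vartheta\ge(\tfrac32Z-1)W=\frac W2-\frac{3\omega_+^2}{2W}\ge\tfrac12b^{-3/2}-\tfrac32\omega_+.$$
The chain is at rest at both ends, where $\vartheta=0$. Integration gives
$$T=\int_0^{t_f}b^{-3/2}\,dt\le3\omega_+t_f. \tag{25}$$

### 7.2 Total variation of the scale factor

The quantity $E=\frac12\dot b^2+\frac12\omega_+^2b^2+1/b$ satisfies
$$\dot E=(\omega_+^2-\omega_z^2)\,b\dot b\le2\omega_+E.$$
Moreover, $|y|\le\sqrt2\,E^{3/2}$. Hence
$$\|h\|_1=\tfrac14\int_0^{t_f}|y|\,dt\le C_+e^{3\omega_+t_f}, \tag{26}$$
where $C_+$ depends only on $\omega_+$.

### 7.3 Counting zeros

By assumption, $\beta(k_*)\ne0$ either at $k_*=0$ or at a mode frequency $k_*$. Its modulus is fixed by $\omega_f$ or by $\bar n$.

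Properties 1 and 2 of Section 4 require no smallness of $h$. They show that the entire function $\Phi(z)=e^{-izT}\beta(k_*+z)$ obeys
$$\ln|\Phi(z)|\le\|h\|_1+T\,|\operatorname{Im}z|.$$
It has at least $N/2$ zeros in $|z|\le\Omega_N$. In Jensen's formula on the circle of radius $e\Omega_N$, each of them contributes at least $1$. Therefore
$$\frac N2+\ln|\beta(k_*)|\le\|h\|_1+\frac{2e}\pi\,T\,\Omega_N.$$

If $\omega_+t_f\ge\sqrt{\ln N}$, there is nothing to prove. Otherwise (26) gives $\|h\|_1=o(N)$. For $N\ge N_0$, eq. (25) then yields
$$\frac N4\le\frac{6e}\pi\,\omega_+t_f\,\Omega_N.$$
The first estimate in (11) now proves Result 3.

## 8 Expected results

The following numbers are evaluations of the bounds (20), (21), (23) and (24). They do not come from simulations.

**Pair creation in one mode.** The single-ion proposal [1] aims at $\bar n=2$ for $\omega_0=2\pi\cdot2$ MHz. We aim at the same number in the breathing mode of two ions, $s=\sqrt3$, with no phonons in the centre-of-mass mode.

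Choose $\tau=12$, $\varepsilon\le0.1$ and $\rho=0.202$. Then $4\|h'\|_\infty<0.65$, so the trap always confines. Each pulse has $T<16.09$ and $a^6\le e^{3\rho}<1.834$. Twelve pulses reach $r=\operatorname{arsinh}\sqrt2$ in less than $30$ µs, pauses included.

The sideband readout of [1] can be applied to both modes. Since the protocol creates nothing in the centre-of-mass mode, that mode serves as a null test for heating and imperfect voltages.

**Expansion without excitation.** Palmero et al. [8] consider $\omega_0=2\pi\cdot1.2$ MHz and $\omega_f=\omega_0/3$. A single ramp pulse suffices, with
$$\varepsilon=\sinh\frac{\ln3}6<0.1842,\qquad\rho=0.186,\qquad\tau=2.$$
Eq. (21) gives $\|h\|_\infty,\|h'\|_\infty<0.243$. Moreover, $\ln a$ lies between the two values $\frac12(\frac16\ln3\pm\rho)$. It follows that $0<\omega_z<1.6\,\omega_0$ throughout, and that
$$\omega_0t_f\le3.03\,\Big(2+\frac\pi2\,\Theta\Big).$$
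For two ions $\Theta=1+1/\sqrt3$. For eight ions, the eigenvalues tabulated in [14] give $\Theta<3.3$.

| Ions | Reported in [8] | Present waveform |
|---|---|---|
| 2 | 0.1 quanta after about 2.5 µs | no excitation after at most 1.8 µs |
| 8 | small excitation after about 4 µs | no excitation after at most 2.9 µs |

The figures from [8] are classical excitation energies for the full Coulomb force. By eq. (9), this quantity vanishes exactly for our waveform. The quantum excitation vanishes within the linearised theory.

## 9 Limitations and further applications

Like [1, 2], we have neglected radial motion and anharmonic couplings between phonons. Keeping the chain linear and its radial modes quiet requires a radial confinement that grows with $N$. We have not estimated the effect of noise or calibration errors.

For expansion without excitation, a gap remains between the orders $\sqrt{\ln N}$ and $\ln N$. If the spectrum is non-degenerate and $\Delta\gtrsim1/\sqrt{\ln N}$, eqs. (2) and (3) match, and the optimal duration is of order $\sqrt{\ln N}$. We have proved neither property for all $N$. Results 1 and 2 do not need them, but Result 3 applies only when there are at least $N/2$ distinct frequencies.

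Result 1 extends to stable two- and three-dimensional crystals of identical ions in a harmonic pseudopotential. If the initial trap tensor is $\mathsf K_0$, the choice $\mathsf K(t)=\mathsf K_0/b^3-(\ddot b/b)\mathbb 1$ leads to eq. (9) with $f(x)-\mathsf K_0x$ in the bracket. All $3N$ modes then experience the same universe, at the price of controlling the radial confinement as well.
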